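\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\intt}{\int_{\T^3}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mm}{\mathcal M}
\newcommand{\tu}{\tilde u}
\numberwithin{equation}{section}

\begin{document}

\title[The Navier-Stokes-Boltzmann system]{Global existence, weak-strong uniqueness and alignment for the Navier-Stokes-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
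We consider the Boltzmann equation coupled with the incompressible Navier-Stokes equations by the Stokes drag on the three-dimensional torus. We prove that global renormalized solutions exist for all data of finite mass, energy and entropy, and for all DiPerna-Lions collision kernels, including hard spheres. This settles a problem left open by Choi and Yun, who treated the BGK approximation. We then prove weak-strong uniqueness, using a functional which is quadratic for small differences and linear for large ones. Finally, for hard spheres and cutoff hard potentials, we show that nearly monokinetic data of arbitrary density generate a unique global strong solution whose two phases align exponentially fast.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a spray of colliding particles carried by a viscous fluid. The particles obey the Boltzmann equation, the fluid obeys the incompressible Navier-Stokes equations, and the two phases exchange momentum by drag:
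\begin{equation}\label{sys}
\begin{gathered}
\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot((u-v)f)=Q(f,f),\\
\pa_t u+u\cdot\nabla_x u+\nabla_x p-\mu\Delta_x u=\intr (v-u)f\,dv,\qquad \nabla_x\cdot u=0,
\end{gathered}
\end{equation}
with $(f,u)|_{t=0}=(f_0,u_0)$. The unknowns are the particle distribution $f(x,v,t)\ge0$ on $\Omega:=\T^3\times\R^3$, where $\T^3=\R^3/\mathbb Z^3$, the fluid velocity $u(x,t)$, and the pressure $p(x,t)$. The viscosity $\mu>0$ is a constant. The collision operator is $Q(f,g)=Q^+(f,g)-fL(g)$, where
\[
Q^+(f,g)=\intr\int_{\mathbb S^2}B(v-v_*,\sigma)f'g'_*\,d\sigma dv_*,\qquad L(g)=A*_vg,\qquad A(z)=\int_{\mathbb S^2}B(z,\sigma)\,d\sigma .
\]
As usual, $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel $B(z,\sigma)\ge0$ is a measurable function of $|z|$ and $z\cdot\sigma/|z|$. Throughout, we make the assumption of DiPerna and Lions \cite{DL}:
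\begin{equation}\label{ker}
A\in L^1_{\loc}(\R^3),\qquad \bar A(y):=\int_{|z-y|\le1}A(z)\,dz=o(|y|^2)\quad\mbox{as }|y|\to\infty .
\end{equation}
It holds for hard spheres, $B=|z|$, and for all cutoff hard and soft potentials.

Choi and Yun \cite{CY} singled out \eqref{sys} as the general model for rarefied particles in a fluid, and pointed out that no global existence result was available for it. They replaced $Q$ by the BGK relaxation operator and constructed weak solutions with bounded $f$. Here we solve the problem for the Boltzmann operator itself, under the physical bounds alone. We also show that the solutions agree with a strong solution whenever there is one, and we determine their large-time behavior near monokinetic states.

\medskip
{\bf History 1: Particle-fluid systems.} Kinetic models of sprays with collisions are described in \cite{OR}. Without collisions, global weak solutions were constructed in \cite{Ham,BDGM}, and weak-strong uniqueness was studied in \cite{HMMM,Li}. Exponential alignment of the two phases was proved in \cite{CK} under an a priori bound on the density, and in \cite{HMM} for data of small modulated energy; see \cite{BEH} for an approach through pressureless Euler systems. The global results of \cite{BDM,YY,GY} on ``Vlasov-Boltzmann'' sprays concern a linear breakup operator. For the BGK operator, \cite{CY} was followed by the local well-posedness results \cite{CLY,CJ}. For the quadratic Boltzmann operator, local smooth solutions were obtained in \cite{Math} for a thin spray in a compressible gas, and in \cite{EH} for thick sprays. We know of no earlier global existence theorem for \eqref{sys}.

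\medskip
{\bf History 2: The Boltzmann equation with large data.} Renormalized solutions were introduced and constructed in \cite{DL}. Lions discovered the smoothing property of $Q^+$ and deduced strong stability and weak-strong uniqueness \cite{L1}. In \cite{L3} he extended the existence theory to the Vlasov-Poisson-Boltzmann system. Even without a fluid, the renormalized framework remains the only general one for large data, and nonuniqueness within it has recently been announced \cite{OAI}. For small data, global solutions can be built with Maxwellian barriers \cite{KS,IS}. That method relies on dispersion, which is absent on the torus.

\subsection{Main results} We use the following notation.
\begin{itemize}
\item $\lv=(1+|v|^2)^{1/2}$, $\rho_f=\intr f\,dv$, and $\|f\|_{L^\infty_6}=\|\lv^6f\|_{L^\infty(\Omega)}$. Integrals are with respect to Lebesgue measure, which we often omit.
\item $\mathcal H$ and $\mathcal V$ are the divergence-free fields in $L^2(\T^3)$ and $H^1(\T^3)$.
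\item For functions of $(x,v,t)$, the word ``locally'' and the subscript $\loc$ refer to the sets $\T^3\times\{|v|\le R\}\times[0,T]$.
\item $D_u=\pa_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v$, so that the kinetic equation is $D_uf=3f+Q(f,f)$. For nonsmooth $h$, the statement $D_uh=S$, $h|_{t=0}=h_0$ means
\[
-\into h_0\,\phi|_{t=0}-\int_0^\infty\!\!\into h\,(D_u\phi-3\phi)=\int_0^\infty\!\!\into S\phi\qquad\mbox{for all }\phi\in C^1_c(\Omega\times[0,\infty)).
\]
\item The mass, energy, entropy and density of entropy production are
\begin{gather*}
M=\into f_0,\qquad E(f,u)=\frac12\into|v|^2f+\frac12\|u\|_{L^2}^2,\qquad H(f)=\into f\ln f,\\
e(f)=\intr\int_{\mathbb S^2}B\,(f'f'_*-ff_*)\ln\frac{f'f'_*}{ff_*}\,d\sigma dv_*\ge0 .
\end{gather*}
When a kernel $b$ is used in place of $B$, we write $Q_b$, $Q^+_b$, $L_b$, $e_b$.
\end{itemize}

\begin{definition}\label{def}
A pair $(f,u)$ is a global renormalized solution of \eqref{sys} if the following hold.
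\begin{itemize}
\item[(i)] $f\ge0$, and $(f,u)$ is weakly continuous from $[0,\infty)$ to $L^1(\Omega)\times\mathcal H$, with initial value $(f_0,u_0)$. For every $T$, $f(\lv^2+|\ln f|)\in L^\infty(0,T;L^1(\Omega))$ and $u\in L^2(0,T;\mathcal V)$.
\item[(ii)] For all $t\ge0$, $\into f(t)=M$ and
\begin{equation}\label{en}
E(f(t),u(t))+\mu\int_0^t\|\nabla u\|_{L^2}^2+\int_0^t\!\!\into f|u-v|^2\le E(f_0,u_0).
\end{equation}
\item[(iii)] $Q^+(f,f)/(1+f)\in L^1_{\loc}$, and for every $\beta\in C^1([0,\infty))$ with $|\beta'(s)|\le C/(1+s)$,
\[
D_u\beta(f)=\beta'(f)\big(3f+Q(f,f)\big),\qquad\beta(f)|_{t=0}=\beta(f_0).
\]
\item[(iv)] For every smooth divergence-free $\psi(x,t)$ and every $t\ge0$,
\[
\Big[\intt u\cdot\psi\Big]_0^t=\int_0^t\!\!\intt\big(u\cdot\pa_t\psi+u\otimes u:\nabla\psi-\mu\nabla u:\nabla\psi\big)+\int_0^t\!\!\into f(v-u)\cdot\psi .
\]
\end{itemize}
\end{definition}

By (ii), the drag force belongs to $L^2(0,\infty;L^1(\T^3))$. Thus the fluid equation holds in the sense of distributions, with no renormalization and no defect measure.

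\begin{theorem}\label{thm1}
Assume \eqref{ker}. Let $u_0\in\mathcal H$ and $f_0\ge0$ with $\into f_0(1+|v|^2+|\ln f_0|)<\infty$. Then \eqref{sys} has a global renormalized solution. This solution satisfies $\pa_t\rho_f+\nabla_x\cdot\intr vf\,dv=0$, conserves the total momentum $\intt u+\into vf$, and obeys
\begin{equation}\label{ent}
H(f(t))+\frac14\int_0^t\!\!\into e(f)\le H(f_0)+3Mt\qquad(t\ge0).
\end{equation}
\end{theorem}

We call $(g,w)$ a \emph{strong solution} on $[0,T]$ if it solves \eqref{sys} in the sense of distributions, $g\ge0$, and for some $K_0,\alpha>0$,
\begin{equation}\label{strong}
w\in L^2(0,T;H^2)\cap H^1(0,T;\mathcal H),\qquad g+|\nabla_vg|\le\Gamma(v):=K_0e^{-\alpha|v|^2}.
\end{equation}
No lower bound on $g$ is required.

\begin{theorem}\label{thm2}
Assume \eqref{ker}, and let $(g,w)$ be a strong solution on $[0,T]$. There is a constant $C$ such that, for every renormalized solution $(f,u)$, the quantity
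\[
Y(t)=\|u(t)-w(t)\|_{L^2}^2+\into\frac{\lv^2|f(t)-g(t)|^2}{\Gamma+|f(t)-g(t)|}
\]
satisfies $Y(t)\le CY(0)$ for almost every $t\in(0,T)$. In particular, if the initial data agree, then $(f,u)=(g,w)$ on $[0,T]$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume $A(z)\le C_A|z|^\gamma$ with $0<\gamma<2$, and let $R>0$. There are $\e,\lambda,C>0$, depending only on $R,\mu,\gamma,C_A$, with the following property. Suppose that $0<\ell\le\e$, $\bar u\in\R^3$, $u_0\in\mathcal H$, $W_0\in C^1(\T^3;\R^3)$,
\begin{equation}\label{cold}
0\le f_0\le\frac R{\ell^3}\exp\Big(-\frac{|v-W_0(x)|^2}{\ell^2}\Big),\qquad\|u_0-\bar u\|_{W^{1,\infty}}+\|W_0-\bar u\|_{W^{1,\infty}}\le\e,
\end{equation}
and $e^{\alpha_0|v|^2}\nabla_{x,v}f_0\in L^\infty$ for some $\alpha_0>0$. Then \eqref{sys} has exactly one global renormalized solution, and it is strong on every interval $[0,T]$. Set $u_\infty=(\intt u_0+\into vf_0)/(1+M)$. For almost every $t>0$,
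\begin{align*}
&(i)\quad\|\rho_f\|_{L^\infty}\le C,\qquad\|u-u_\infty\|_{W^{1,\infty}}+\Big\|\intr|v-u_\infty|f\,dv\Big\|_{L^\infty}\le Ce^{-\lambda t},\\
&(ii)\quad\Big\|\intr fL(f)\,dv\Big\|_{L^\infty}\le C\ell^\gamma e^{-\gamma t},\\
&(iii)\quad\Big|\into\phi(x-tu_\infty,v)f-\intt\phi(x,u_\infty)\rho_\infty\Big|\le C\|\nabla\phi\|_{L^\infty}e^{-\lambda t}\quad\mbox{for all Lipschitz }\phi,
\end{align*}
where $\rho_\infty\in L^\infty(\T^3)$ is independent of $t$ and $\phi$.
\end{theorem}

\begin{remark}
The density bound $R$ is arbitrary, and $\nabla_{x,v}f_0$ need not be small. Estimate (ii) says that the total number of collisions is finite. For hard spheres the theorem also has a large-data form. Multiply the viscosity and both drag terms in \eqref{sys} by $\kappa$; by Stokes' law, this models a more viscous fluid. Then $\kappa^3f(x,\kappa v,t/\kappa)$ and $\kappa^{-1}u(x,t/\kappa)$ solve \eqref{sys}. Hence \emph{any} data with $u_0\in\mathcal H\cap W^{1,\infty}$ and $f_0+|\nabla_{x,v}f_0|\le Ke^{-\alpha_0|v|^2}$ generate a unique global strong solution once $\kappa$ is large enough. For general large data we claim neither uniqueness nor alignment.
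\end{remark}

The existence proofs in \cite{BDGM,CY} rest on an $L^\infty$ bound for $f$, which gives $\rho_f\in L^{5/3}$ and so defines the product $\rho_fu$. Here $f$ is only in $L\ln L$. We use the factorization
\[
f(v-u)=\sqrt f\cdot\sqrt f\,(v-u),
\]
whose last factor is controlled by the dissipation in \eqref{en}. This calls for a regularization with an exact energy identity. The resulting $L^1_x$ bound on the force is enough to make the fluid velocity compact. For the kinetic equation we then follow the scheme of Lions \cite{L1,L3}, which we carry out in full for the field $u-v$.

Theorem \ref{thm2} does not follow by adding Lions' $L^1$ estimate to the relative energy of the fluid, because the sum only satisfies $Y'\le C\sqrt Y$. Our functional is quadratic for $|f-g|\le\Gamma$, which matches the fluid, and linear for larger differences, which matches the renormalized equation. As in \cite{L1}, conservation laws take care of the region where $f$ is large. The loss of velocity weights caused by $Q$ is absorbed by the friction.

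Theorem \ref{thm3} uses the modulated energy of \cite{CK} and a bootstrap in the spirit of \cite{HMM}. The density bound of \cite{HMM} comes from transport along characteristics and does not survive collisions. We replace it with a Maxwellian barrier centered at the solution $W$ of a pressureless Euler equation with drag. The point is that $|v-W|^2$ is a collision invariant which decays along every characteristic. Cooling thus plays the role that dispersion plays in \cite{IS}.

Section \ref{s2} collects auxiliary lemmas, and Section \ref{s3} solves a regularized system. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Preliminaries: Auxiliary Lemmas}\label{s2}

We freely use the invariance of $B\,d\sigma dv_*dv$ under the exchange of the two particles and under the exchange of pre- and post-collisional velocities. We set
\[
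B_k=\min\{B,k\}\,1_{|z|\le k}.
\]
The first lemma contains the consequences of \eqref{ker} that we need.

\begin{lemma}\label{Lker}
Let $h=h(v)\ge0$.
\begin{itemize}
\item[(i)] For each $R$ there are constants $C_R$ and $\kappa_{k,R}$, with $\kappa_{k,R}\to0$ as $k\to\infty$, such that
\[
\int_{|v|\le R}L(h)\le C_R\intr\lv^2h,\qquad\int_{|v|\le R}L_{B-B_k}(h)\le\kappa_{k,R}\intr\lv^2h .
\]
\item[(ii)] If $h\le Ke^{-|v|}$, then $L(h)\le\eta|v|^2+C_{\eta,K}$ for every $\eta>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Covering $\{|v|\le R\}$ by unit balls, we see that $\langle v_*\rangle^{-2}\int_{|v|\le R}A(v-v_*)\,dv$ is bounded and tends to zero as $|v_*|\to\infty$. Moreover $B_k\uparrow B$ in $L^1_{\loc}(dzd\sigma)$. This gives (i). For (ii), the bound $e^{-|v_*|}\le C\int_{|y-v_*|\le1}e^{-|y|}dy$ yields $L(h)(v)\le CK\int e^{-|y|}\bar A(v-y)\,dy$, and we apply \eqref{ker}.
\end{proof}

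Next we recall how entropy production controls the gain term. By distinguishing the cases $f'f'_*\le Kff_*$ and $f'f'_*>Kff_*$, one finds as in \cite{DL} that, for any kernel $b\ge0$,
\begin{equation}\label{ark}
Q_b^+(f,f)\le KfL_b(f)+\frac{e_b(f)}{\ln K}\qquad(K>1).
\end{equation}

The field $(v,u-v)$ has Sobolev regularity and divergence $-3$, so the following chain rule applies to it.

\begin{lemma}[\cite{DLode}]\label{Lchain}
Let $u\in L^2(0,T;H^1)$ and $S\in L^1_{\loc}$, and let $h,h_0$ be locally bounded. If $D_uh=S$ and $h|_{t=0}=h_0$, then $D_u\beta(h)=\beta'(h)S$ and $\beta(h)|_{t=0}=\beta(h_0)$ for every $\beta\in C^1(\R)$.
\end{lemma}

We use velocity averaging in the following form. It reduces to the $L^q$ theorem of \cite{DLM} by localization and the embedding of $L^1$ in $W^{-1/2,q}$ for $q>1$ close to $1$.

\begin{lemma}[\cite{DLM}]\label{Lavg}
Let $h_n$ be bounded in $L^\infty(\Omega\times(0,T))$, and suppose that
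\[
\pa_th_n+v\cdot\nabla_xh_n=S_n+\nabla_v\cdot\Sigma_n
\]
with $S_n,\Sigma_n$ bounded in $L^1_{\loc}$. Then $\intr h_n\varphi\,dv$ is relatively compact in $L^1(\T^3\times(0,T))$ for every $\varphi\in C_c^\infty(\R^3)$.
\end{lemma}

The next lemma identifies weak limits of products.

\begin{lemma}\label{Lprod}
On a set of finite measure, let $a_n\to a$ weakly-$*$ in $L^\infty$, and let $G_n\to G$ in measure, with $G$ finite almost everywhere. If $a_nG_n$ is bounded in $L^1$ and equi-integrable, then $a_nG_n\rightharpoonup aG$ in $L^1$.
\end{lemma}
\begin{proof}
Any subsequence has a further subsequence along which $a_nG_n\rightharpoonup S$ in $L^1$ and $G_n\to G$ almost everywhere. By Egorov's theorem, $G$ is bounded and $G_n\to G$ uniformly outside a set of arbitrarily small measure. Hence $S=aG$.
\end{proof}

Finally, we state Lions' smoothing theorem and the consequence that we draw from it.

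\begin{lemma}[\cite{L1}; {\cite[Section 3.2]{MV}}]\label{Lsm}
Let $b=b_1(|z|)\,b_2(z\cdot\sigma/|z|)$ with $b_1\in C_c^\infty(0,\infty)$ and $b_2\in C_c^\infty(-1,1)$. Then $\|Q_b^+(h,h)\|_{H^1(\R^3)}\le C_b\|h\|_{L^1}\|h\|_{L^2}$.
\end{lemma}

\begin{lemma}\label{Lgain}
Let $h_n\ge0$ satisfy $\intr h_n(\lv^2+|\ln h_n|)\le\Lambda$ and $h_n\rightharpoonup h$ in $L^1(\R^3)$. Then, for fixed $k$, $Q^+_{B_k}(h_n,h_n)\to Q^+_{B_k}(h,h)$ in $L^1_{\loc}(\R^3)$.
\end{lemma}
\begin{proof}
We have $h_n\otimes h_n\rightharpoonup h\otimes h$ in $L^1(\R^6)$. For bounded $\varphi$, the function $\int B_k\varphi(v')\,d\sigma$ is bounded. Hence the convergence holds weakly, and it remains to prove relative compactness.

Let $N>1$ and $h_n^N=\min\{h_n,N\}$, so that $\|h_n-h_n^N\|_{L^1}\le\Lambda/\ln N$. Choose a finite sum $b$ of kernels as in Lemma \ref{Lsm} with $\|B_k-b\|_{L^1(dzd\sigma)}\le N^{-2}$. Then
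\[
\|Q^+_{B_k}(h_n,h_n)-Q^+_b(h_n^N,h_n^N)\|_{L^1}\le\frac{8\pi k\Lambda^2}{\ln N}+\frac\Lambda N .
\]
For fixed $N$, the sequence $Q^+_b(h_n^N,h_n^N)$ is bounded in $H^1$. Since $N$ is arbitrary, the claim follows.
\end{proof}

\section{Global existence for a regularized system}\label{s3}

Let $J_n$ be convolution in $x$ with an even, nonnegative, smooth mollifier at scale $1/n$. Following \cite{DL}, we set
\[
\theta_n(f)=(1+\rho_f/n)^{-1},\qquad Q_n(f)=\theta_n(f)\,Q_{B_n}(f,f).
\]
The regularized system is
\begin{equation}\label{reg}
\begin{gathered}
D_{U_n}f_n=3f_n+Q_n(f_n),\qquad U_n=J_nu_n,\qquad F_n=\intr(v-U_n)f_n\,dv,\\
\pa_tu_n+U_n\cdot\nabla u_n+\nabla p_n-\mu\Delta u_n=J_nF_n,\qquad\nabla\cdot u_n=0,
\end{gathered}
\end{equation}
with data $(f_{0,n},J_nu_0)$. The mollifier acts both on the velocity seen by the particles and on the force returned to the fluid. This is what preserves the energy identity.

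We require that $f_{0,n},\nabla_{x,v}f_{0,n}\in L^\infty_6$, that $f_{0,n}\ge c_ne^{-|v|^2/c_n}$ for some $c_n>0$, and that
\begin{equation}\label{data}
\into\lv^2|f_{0,n}-f_0|\to0,\qquad H(f_{0,n})\to H(f_0).
\end{equation}
For instance, one can mollify $\min\{f_0,n\}1_{|v|\le n}$ at a small enough scale and add $n^{-1}e^{-|v|^2}$.

\begin{proposition}\label{Preg}
$(1)$ For each $n$, the system \eqref{reg} has a global solution with $f_n>0$ such that $f_n,\nabla_{x,v}f_n\in L^\infty(0,T;L^\infty_6)$ and $u_n\in C([0,T];H^k)$ for all $T$ and $k$.

\noindent$(2)$ This solution satisfies local conservation of mass and conservation of total momentum. With $e_n=\theta_n(f_n)e_{B_n}(f_n)$, it also satisfies
\begin{gather}
\frac d{dt}E(f_n,u_n)+\mu\|\nabla u_n\|_{L^2}^2+\into f_n|U_n-v|^2=0,\label{enn}\\
\frac d{dt}H(f_n)+\frac14\into e_n=3\into f_{0,n}.\label{entn}
\end{gather}
\end{proposition}

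\begin{proof}
In this proof constants may depend on $n$, and we drop the subscript $n$ from the unknowns.

\medskip\noindent{\bf Step A.- Bounds on $Q_n$.} On the support of $B_n$, the velocities $v_*,v',v'_*$ are within distance $n$ of $v$. Therefore $\|Q_{B_n}(f,g)\|_{L^\infty_6}\le C\|f\|_{L^\infty_6}\|g\|_{L^\infty_6}$. For $f,g\ge0$ it follows that
\begin{equation}\label{lip}
\begin{aligned}
\|Q_n(f)-Q_n(g)\|_{L^\infty_6}&\le C(1+\|f\|_{L^\infty_6}+\|g\|_{L^\infty_6})^2\|f-g\|_{L^\infty_6},\\
\|\nabla_{x,v}Q_n(f)\|_{L^\infty_6}&\le C(1+\|f\|_{L^\infty_6})^2\|\nabla_{x,v}f\|_{L^\infty_6}.
\end{aligned}
\end{equation}
The second line is obtained from the first by taking for $g$ a translate of $f$.

Fix $v$ and $\sigma$. On the half-space $(v-v_*)\cdot\sigma\ge0$, the map $v_*\mapsto v'_*$ is injective, with Jacobian $\frac18\big(1+\frac{v-v_*}{|v-v_*|}\cdot\sigma\big)\ge\frac18$. On the other half-space the same holds for $v_*\mapsto v'$. Hence $Q^+_{B_n}(f,f)(v)\le C\rho_f\sup_{|y-v|\le n}f(y)$, and so
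\begin{equation}\label{lin}
\|Q_n(f)\|_{L^\infty_6}\le C\|f\|_{L^\infty_6},\qquad\theta_n(f)L_{B_n}(f)\le\Lambda_n:=4\pi n^2 .
\end{equation}

\medskip\noindent{\bf Step B.- Local solutions.} Starting from the initial data, define iterates by the linear problems
\begin{gather*}
(D_{U^k}+\Lambda_n)f^{k+1}=(3+\Lambda_n)f^k+Q_n(f^k),\\
\pa_tu^{k+1}+U^k\cdot\nabla u^{k+1}+\nabla p^{k+1}-\mu\Delta u^{k+1}=J_n\intr(v-U^k)f^k\,dv,\qquad\nabla\cdot u^{k+1}=0,
\end{gather*}
where $U^k=J_nu^k$. By \eqref{lin}, $f^k\ge0$ for all $k$.

We have $\|U^k\|_{W^{1,\infty}}\le C\|u^k\|_{L^2}$. On a time interval of length $\tau$, the characteristic flow of $D_{U^k}$ thus has Lipschitz constant at most $\exp(C\tau(1+\sup\|u^k\|_{L^2}))$, and it changes $\lv$ by at most the same factor. Combine this with \eqref{lip}, \eqref{lin} and the $L^2$ estimate for $u^{k+1}$. We find that
\[
N(f^k,u^k):=\|f^k\|_{L^\infty_6}+\|\nabla_{x,v}f^k\|_{L^\infty_6}+\|u^k\|_{L^2}
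\]
is bounded uniformly in $k$ on an interval whose length depends only on a bound for the initial value of $N$.

On subtracting consecutive equations, the changes in the transport field produce the terms $(U^k-U^{k-1})\cdot\nabla_vf^k$ and $(U^k-U^{k-1})\cdot\nabla u^k$. They are bounded by $C\|u^k-u^{k-1}\|_{L^2}$ in $L^\infty_6$ and $H^{-1}$, respectively. Therefore
\[
d_k(t):=\|f^{k+1}-f^k\|_{L^\infty_6}^2+\|u^{k+1}-u^k\|_{L^2}^2\le C\int_0^td_{k-1}(s)\,ds,
\]
and the iterates converge to a local solution. The field $U$ and the force $J_nF$ are smooth in $x$, so $u$ is continuous in time with values in every $H^k$.

\medskip\noindent{\bf Step C.- Identities and continuation.} Integrating the kinetic equation against $1$ and $v$ gives the two conservation laws. Since $J_n$ is self-adjoint,
\[
\frac12\frac d{dt}\into|v|^2f=\into f(U-v)\cdot v,\qquad\frac12\frac d{dt}\|u\|_{L^2}^2+\mu\|\nabla u\|_{L^2}^2=\into f(v-U)\cdot U .
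\]
The sum is \eqref{enn}. It bounds $\|u\|_{L^2}$, and hence $\|U\|_{W^{1,\infty}}$. Gr\"onwall's inequality then bounds $\|f\|_{L^\infty_6}$ by \eqref{lin}, and afterwards $\|\nabla_{x,v}f\|_{L^\infty_6}$ by \eqref{lip}. So the solution is global.

Finally, $D_Uf\ge-\Lambda_nf$ propagates a Gaussian lower bound, and thus $|\ln f|\le C_T\lv^2$ on $[0,T]$. We may therefore integrate
\[
(D_U-3)(f\ln f)=3f+(1+\ln f)Q_n(f)
\]
over $\Omega$ and symmetrize the collision integral. This gives \eqref{entn}.
\end{proof}

\section{Global existence of renormalized solutions}\label{s4}

We now prove Theorem \ref{thm1}. Constants are independent of $n$. We pass to subsequences without relabeling, and a diagonal argument covers all $T$.

\subsection{Weak compactness of $f_n$ and strong compactness of $u_n$}
Proposition \ref{Preg}, \eqref{data} and the inequality $s(\ln s)_-\le|v|^2s+Ce^{-|v|^2/2}$ give
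\begin{equation}\label{unif}
\sup_{t\le T}\Big(\into f_n(\lv^2+|\ln f_n|)+\|u_n\|_{L^2}^2\Big)+\int_0^T\Big(\|\nabla u_n\|_{L^2}^2+\into f_n|U_n-v|^2+\into e_n\Big)\le C_T .
\end{equation}
By the Dunford-Pettis theorem, $f_n\rightharpoonup f$ in $L^1(\Omega\times(0,T))$. By convexity, $f(\lv^2+|\ln f|)\in L^\infty(0,T;L^1)$. Next,
\[
\|F_n\|_{L^1(\T^3)}^2\le\into f_n\into f_n|U_n-v|^2 ,
\]
so $F_n$ is bounded in $L^2(0,T;L^1)$, and $\pa_tu_n$ is bounded in $L^2(0,T;H^{-3})$. The Aubin-Lions lemma yields
\begin{equation}\label{ucon}
u_n,U_n\to u\quad\mbox{in }L^2(\T^3\times(0,T))\mbox{ and almost everywhere}.
\end{equation}
Moreover $u_n\rightharpoonup u$ in $L^2(0,T;\mathcal V)$, and $u_n(t)\rightharpoonup u(t)$ in $\mathcal H$ uniformly in $t\le T$.

For each $N$, the functions $\min\{|U_n-v|^2,N\}$ are uniformly bounded and converge almost everywhere. Multiplying by $f_n$ and letting first $n$ and then $N$ tend to infinity, we obtain
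\begin{equation}\label{lsc}
\int_0^t\!\!\into f|u-v|^2\le\liminf_{n\to\infty}\int_0^t\!\!\into f_n|U_n-v|^2 .
\end{equation}

\subsection{Velocity averages and the loss term}
Write $\theta_n=\theta_n(f_n)$ and
\[
G_n=\theta_nQ^+_{B_n}(f_n,f_n),\qquad L_n=\theta_nL_{B_n}(f_n),\qquad G=Q^+(f,f),\qquad L=L(f).
\]
For $\beta$ as in Definition \ref{def} and $K>1$, we have from \eqref{reg} and \eqref{ark}
\begin{gather}
D_{U_n}\beta(f_n)=\beta'(f_n)\big\{G_n+(3-L_n)f_n\big\},\label{ren}\\
G_n\le Kf_nL_n+e_n/\ln K.\label{arkn}
\end{gather}
By Lemma \ref{Lker}, $L_n$ is bounded in $L^1_{\loc}$. Hence so is the right side of \eqref{ren}.

Let $\beta_\delta(s)=s/(1+\delta s)$. Since
\[
0\le s-\beta_\delta(s)\le s-s\beta_\delta'(s)\le2\delta Ks+s1_{s>K},
\]
the entropy bound gives
\begin{equation}\label{trunc}
\lim_{\delta\to0}\ \sup_n\ \sup_{t\le T}\Big(\|f_n-\beta_\delta(f_n)\|_{L^1(\Omega)}+\|f_n-f_n\beta_\delta'(f_n)\|_{L^1(\Omega)}\Big)=0 .
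\end{equation}
Lemma \ref{Lavg} applies to $\beta_\delta(f_n)$, with $\Sigma_n=(v-U_n)\beta_\delta(f_n)$. Together with \eqref{trunc}, it shows that
\begin{equation}\label{avg}
\intr f_n\varphi\,dv\to\intr f\varphi\,dv\quad\mbox{in }L^1(\T^3\times(0,T))\quad\mbox{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}

For $\tilde A\in C_c^\infty(\R^3)$, \eqref{avg} and dominated convergence in $v$ give $\tilde A*_vf_n\to\tilde A*_vf$ in $L^1_{\loc}$. Approximating $\int B_k\,d\sigma$ in $L^1(\R^3)$ by such functions, we get $L_{B_k}(f_n)\to L_{B_k}(f)$ in $L^1_{\loc}$. Now use Lemma \ref{Lker}(i), and note that $0\le1-\theta_n\le\min\{1,\rho_{f_n}/n\}$ tends to zero in measure. We conclude that
\begin{equation}\label{loss}
L_n\to L\quad\mbox{in }L^1_{\loc}.
\end{equation}
By \eqref{arkn}, $G_n/(1+f_n)\le KL_n+e_n/\ln K$ for every $K>1$. Thus
\begin{equation}\label{equi}
G_n/(1+f_n)\ \mbox{ is locally equi-integrable}.
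\end{equation}

In particular, by \eqref{ren}, the maps $t\mapsto\into\beta_\delta(f_n)\phi$ are equicontinuous for each $\phi\in C_c^1(\Omega)$. By \eqref{trunc}, so are the maps $t\mapsto\into f_n\phi$. In view of \eqref{unif}, $f$ is weakly continuous in $L^1(\Omega)$, $f(0)=f_0$, and
\begin{equation}\label{slice}
f_n(t)\rightharpoonup f(t)\quad\mbox{in }L^1(\Omega)\quad\mbox{for every }t\ge0 .
\end{equation}

\subsection{Convergence of the gain term}
We claim that
\begin{equation}\label{gain}
G<\infty\mbox{ almost everywhere},\qquad G_n\to G\mbox{ locally in measure}.
\end{equation}

\noindent$\bullet$ {\bf Truncated kernels.} By \eqref{avg}, we may assume that for almost every $(x,t)$ the averages converge for all $\varphi$ in a countable dense subset of $C_0(\R^3)$. Fix $k,R,\Lambda$, and let
\[
X_n=\Big\{(x,t)\in\T^3\times(0,T):\intr f_n(\lv^2+|\ln f_n|)\,dv\le\Lambda\Big\}.
\]
The complement of $X_n$ has measure at most $C_T/\Lambda$. For almost every $(x,t)$, along those $n$ for which $(x,t)\in X_n$, we have $f_n(x,\cdot,t)\rightharpoonup f(x,\cdot,t)$ in $L^1(\R^3)$. Lemma \ref{Lgain} therefore gives
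\[
1_{X_n}\big\|Q^+_{B_k}(f_n,f_n)-Q^+_{B_k}(f,f)\big\|_{L^1(|v|\le R)}\to0\quad\mbox{for almost every }(x,t).
\]
Since $\Lambda$ is arbitrary, $\theta_nQ^+_{B_k}(f_n,f_n)\to Q^+_{B_k}(f,f)$ locally in measure.

\medskip\noindent$\bullet$ {\bf Removal of the truncation.} For $k\le l\le n$, the inequality \eqref{ark} with $b=B_l-B_k$ gives
\[
0\le\theta_nQ^+_{B_l-B_k}(f_n,f_n)\le Kf_nL_{B-B_k}(f_n)+e_n/\ln K .
\]
Here $f_n$ and $e_n$ are bounded in $L^1$. By Lemma \ref{Lker}(i), $L_{B-B_k}(f_n)\to0$ in $L^1_{\loc}$ as $k\to\infty$, uniformly in $n$. Choosing $K$ large and then $k$ large, we see that $\theta_nQ^+_{B_l-B_k}(f_n,f_n)\to0$ locally in measure as $k\to\infty$, uniformly in $l$ and $n$.

With $l=n$, this controls $G_n-\theta_nQ^+_{B_k}(f_n,f_n)$. If instead we let $n\to\infty$ and then $l\to\infty$, monotone convergence shows that $Q^+_{B-B_k}(f,f)\to0$ locally in measure. As $Q^+_{B_k}(f,f)$ is finite almost everywhere, \eqref{gain} follows.

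\subsection{The kinetic equation}
For $\delta=1,\frac12,\frac13,\dots$, let $g_\delta$, $a_\delta$, $b_\delta$ be the weak-$*$ limits in $L^\infty$ of
\[
\beta_\delta(f_n),\qquad\beta_\delta'(f_n),\qquad f_n\beta_\delta'(f_n).
\]
Then $0\le b_\delta\le g_\delta\le f$ and $0\le1-a_\delta\le2\delta f$. By \eqref{trunc} and monotonicity, $g_\delta,b_\delta\uparrow f$ almost everywhere as $\delta\downarrow0$.

We pass to the limit in \eqref{ren}, using \eqref{ucon} for the transport term, \eqref{loss} for the loss term, and \eqref{equi}, \eqref{gain} and Lemma \ref{Lprod} for the gain term. This gives
\[
D_ug_\delta=a_\delta G+(3-L)b_\delta,\qquad g_\delta|_{t=0}=\beta_\delta(f_0),
\]
with right side in $L^1_{\loc}$. By Lemma \ref{Lchain}, for $\beta$ as in Definition \ref{def},
\begin{equation}\label{gd}
D_u\beta(g_\delta)=\beta'(g_\delta)\big\{a_\delta G+(3-L)b_\delta\big\},\qquad\beta(g_\delta)|_{t=0}=\beta(\beta_\delta(f_0)).
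\end{equation}

To let $\delta\to0$ we need a dominating function. We may assume that $e_n$ converges vaguely to a measure. Let $\bar e\in L^1_{\loc}$ be the density of its absolutely continuous part. Multiply \eqref{arkn} with $K=2$ by $\beta_\delta'(f_n)\le1$, pass to the limit, and take absolutely continuous parts. We obtain $a_\delta G\le2b_\delta L+\bar e/\ln2$. Since $b_\delta\le g_\delta$,
\[
\frac{a_\delta G+(3+L)b_\delta}{1+g_\delta}\le3+3L+\frac{\bar e}{\ln2}\in L^1_{\loc}.
\]
Also $|\beta(g_\delta)|\le C(1+\ln(1+f))\in L^2_{\loc}$. Dominated convergence in \eqref{gd} now proves Definition \ref{def}(iii).

\subsection{Strong compactness of $f_n$}
Since $\ln(1+s)\le\sqrt s$, we may assume that $\ln(1+f_n)\rightharpoonup\bar g$ in $L^2$, and that $(1+f_n)^{-1}\to a$ weakly-$*$ in $L^\infty$. As above,
\[
D_u\bar g=aG+(3-L)(1-a),\qquad\bar g|_{t=0}=\ln(1+f_0).
\]
Set $\zeta=\ln(1+f)-\bar g$ and $d=a-(1+f)^{-1}$. The functions $\ln(1+s)$, $-(1+s)^{-1}$ and $2\ln(1+s)+(1+s)^{-1}$ are concave on $[0,\infty)$. Hence $0\le\zeta\le f$ and $0\le d\le2\zeta$. Subtracting the equation for $\bar g$ from the one for $\ln(1+f)$, we find
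\[
D_u\zeta=-dG+(3-L)d\le6\zeta,\qquad\zeta|_{t=0}=0 .
\]
Test this with a cutoff $\chi(v/R)\ge0$ equal to $1$ for $|v|\le R$. The error is at most $CR^{-1}\int_0^T\!\into f|u-v|$, which tends to zero by \eqref{lsc}. Thus $\into\zeta(t)\le3\int_0^t\!\into\zeta$ for almost every $t$, and $\zeta=0$.

Consequently, the nonnegative functions
\[
\frac{1+f_n}{1+f}-1-\ln\frac{1+f_n}{1+f}
\]
tend to zero in $L^1_{\loc}$. So $f_n\to f$ locally in measure. By \eqref{unif} and Vitali's theorem,
\begin{equation}\label{str}
f_n\to f\quad\mbox{in }L^1(\Omega\times(0,T))\mbox{ and, along a subsequence, almost everywhere}.
\end{equation}

\subsection{The fluid equation and the end of the proof}
By \eqref{str}, $\sqrt{f_n}\to\sqrt f$ in $L^2$. The sequence $\sqrt{f_n}(v-U_n)$ is bounded in $L^2$ and converges almost everywhere, so it converges weakly to $\sqrt f(v-u)$. Therefore
\[
F_n\rightharpoonup\intr(v-u)f\,dv\quad\mbox{in }L^1(\T^3\times(0,T)).
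\]
For smooth $\psi$, $J_n\psi\to\psi$ uniformly. Together with \eqref{ucon}, this gives Definition \ref{def}(iv).

The conservation laws pass to the limit by \eqref{slice} and the bound on the second moment. The inequality \eqref{en} follows from \eqref{enn}, \eqref{lsc}, \eqref{slice} and lower semicontinuity. For \eqref{ent}, we use the weak lower semicontinuity of $H$ under a second moment bound. We apply Fatou's lemma to the entropy production, which is allowed because \eqref{str} implies $f_n'f_{n*}'\to f'f'_*$ and $f_nf_{n*}\to ff_*$ for almost every $(x,v,v_*,\sigma,t)$. Theorem \ref{thm1} is proved. \qed

\section{Weak-strong uniqueness}\label{s5}

In this section we prove Theorem \ref{thm2}. Constants depend only on $B,\mu,K_0,\alpha$, until the final use of Gr\"onwall's inequality. Put
\[
\tu=u-w,\qquad h=f-g,\qquad\omega=1+\tfrac12|v|^2,\qquad m(t)=1+\|w(t)\|_{L^\infty}^2\in L^1(0,T).
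\]
Since $h\ge-\Gamma$, we can decompose
\[
h=r\Gamma+b,\qquad r=\min\{h/\Gamma,1\}\in[-1,1],\qquad b=(h-\Gamma)_+\in[0,f].
\]
Define
\[
\Phi=\tfrac12r^2\Gamma+b,\qquad\Psi=h-\Phi=(r-\tfrac12r^2)\Gamma,\qquad\mathcal R(t)=\frac12\|\tu\|_{L^2}^2+\into\omega\Phi .
\]
The function $\Phi$ lies between $\frac12$ and $2$ times $h^2/(\Gamma+|h|)$, so $\mathcal R$ is comparable to $Y$. We estimate $\into\omega h$ by the energy inequality, and $\into\omega\Psi$ by the renormalized equation.

\medskip\noindent{\bf Step A.- The relative energy.} We have $u\otimes u\in L^2(0,T;L^{3/2})$, the drag force is in $L^2(0,T;L^1)$, and $H^2(\T^3)\subset C(\T^3)$. By density, we may take $\psi=w$ in Definition \ref{def}(iv). We also test the equation for $w$ with $u$ and with $w$, and the equation for $g$ with $\omega$. This gives
\begin{gather*}
\frac d{dt}\intt u\cdot w=-2\mu\intt\nabla u:\nabla w+\intt(\tu\cdot\nabla w)\cdot u+\into f(v-u)\cdot w+\into g(v-w)\cdot u,\\
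\frac12\frac d{dt}\|w\|_{L^2}^2=-\mu\|\nabla w\|_{L^2}^2+\into g(v-w)\cdot w,\qquad\frac d{dt}\into\omega g=\into g(w-v)\cdot v .
\end{gather*}
We combine these with \eqref{en} and the conservation of mass. By incompressibility, $\intt(\tu\cdot\nabla w)\cdot u=-\intt(\tu\cdot\nabla\tu)\cdot w$. The drag terms are rearranged by the identity
\begin{multline*}
-f|u-v|^2-f(v-u)\cdot w-g(v-w)\cdot\tu-g(w-v)\cdot v\\
=-f|\tu|^2+h\,\tu\cdot(v-w)+h(u-v)\cdot v+g\,\tu\cdot v .
\end{multline*}
All terms are integrable, because $f|u-v|^2$, $f|v|^2$ and $f|w|^2$ are. We obtain
\begin{multline}\label{A}
\Big[\frac12\|\tu\|_{L^2}^2+\into\omega h\Big]_0^t+\int_0^t\Big(\mu\|\nabla\tu\|_{L^2}^2+\into f|\tu|^2\Big)\\
\le\int_0^t\!\!\intt(\tu\cdot\nabla\tu)\cdot w+\int_0^t\!\!\into\big\{h\,\tu\cdot(v-w)+h(u-v)\cdot v+g\,\tu\cdot v\big\}.
\end{multline}

\medskip\noindent{\bf Step B.- The renormalized part.} Let $\vartheta(s)=s-s^2/2$ for $s\le1$ and $\vartheta(s)=1/2$ for $s\ge1$. Choose a nondecreasing $\beta\in C^1$ which equals $s$ on $[0,2K_0]$ and is constant for large $s$. Then
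\[
\Psi=\Gamma\,\vartheta\big((\beta(f)-g)/\Gamma\big),
\]
and $f<2K_0$ wherever $r<1$. At the argument $s=(\beta(f)-g)/\Gamma$ we have $\vartheta'=1-r$ and $\vartheta-s\vartheta'=r^2/2$. Moreover,
\[
D_ug=3g+Q(g,g)+\tu\cdot\nabla_vg,\qquad D_u\Gamma=2\alpha(|v|^2-u\cdot v)\Gamma .
\]
By Definition \ref{def}(iii), Lemma \ref{Lchain} and the identity $(1-r)h-\Psi=-\frac12r^2\Gamma$,
\begin{equation}\label{Psi}
D_u\Psi-3\Psi=(1-r)\big\{Q(f,f)-Q(g,g)-\tu\cdot\nabla_vg\big\}+\big(\alpha|v|^2-\alpha u\cdot v-\tfrac32\big)r^2\Gamma .
\end{equation}

Let $\bar f=f-b=g+r\Gamma$, so that $0\le\bar f\le\min\{f,2\Gamma\}$. Where $r<1$ we have $f=\bar f$. Since $Q^+(f,f)\ge Q^+(\bar f,\bar f)$,
\[
(1-r)Q(f,f)\ge(1-r)\big\{Q(\bar f,\bar f)-\bar fL(b)\big\}.
\]
We insert this in \eqref{Psi}. By Lemma \ref{Lker}(ii), every term is now integrable against $\omega$, and $|\Psi|\le\frac32\Gamma$. We may thus test with $\omega\chi(v/R)$ and let $R\to\infty$. We use
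\[
\into\omega Q(\bar f,\bar f)=\into\omega Q(g,g)=0,\qquad-\into\omega\,\tu\cdot\nabla_vg=\into g\,\tu\cdot v .
\]
Subtracting the result from \eqref{A}, we see that the terms $g\,\tu\cdot v$ cancel. For almost every $t$,
\begin{equation}\label{B}
\mathcal R(t)-\mathcal R(0)+\int_0^t\Big(\mu\|\nabla\tu\|_{L^2}^2+\into f|\tu|^2+\alpha\into\omega|v|^2r^2\Gamma\Big)\le\int_0^t\sum_{i=1}^5I_i,
\end{equation}
where
\begin{gather*}
I_1=\intt(\tu\cdot\nabla\tu)\cdot w,\qquad I_2=\into\big\{h\,\tu\cdot(v-w)+\Phi(u-v)\cdot v\big\},\\
I_3=\into\omega\big\{(\tfrac32+\alpha u\cdot v)r^2\Gamma-r\,\tu\cdot\nabla_vg\big\},\\
I_4=\into\omega(1-r)\bar fL(b),\qquad I_5=\into\omega r\big\{Q(\bar f,\bar f)-Q(g,g)\big\}.
\end{gather*}

\medskip\noindent{\bf Step C.- Estimates of $I_i$.} First, $I_1\le\mu\|\nabla\tu\|_{L^2}^2+Cm\mathcal R$.

\smallskip\noindent$\diamond$ {\bf The estimate of $I_2$:} Write $u=\tu+w$. The part of the integrand containing $b$ is
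\[
b\big\{\tu\cdot(2v-w)+(w-v)\cdot v\big\}\le f|\tu|^2+Cm\,\omega b .
\]
Since $|r|\le1$, the remaining part is at most $Cm\,\omega r^2\Gamma+C\Gamma|\tu|^2$. Hence $I_2\le\into f|\tu|^2+Cm\mathcal R$.

\smallskip\noindent$\diamond$ {\bf The estimate of $I_3$:} We use $|w||v|\le\frac12|v|^2+\frac12m$, $|\nabla_vg|\le\Gamma$ and $|r|\le1$. They give
\[
I_3\le\frac\alpha2\into\omega|v|^2r^2\Gamma+Cm\into\omega r^2\Gamma+C\into\omega^2\Gamma|\tu|^2\le\frac\alpha2\into\omega|v|^2r^2\Gamma+Cm\mathcal R .
\]

\smallskip\noindent$\diamond$ {\bf The estimate of $I_4$:} Since $A$ is even, Lemma \ref{Lker}(ii) gives
\[
I_4\le4\into bL(\omega\Gamma)\le C\into\omega b\le C\mathcal R .
\]

\smallskip\noindent$\diamond$ {\bf The estimate of $I_5$:} We have $|\bar f\bar f_*-gg_*|\le2\Gamma\Gamma_*(|r|+|r_*|)$. The measure
\[
d\nu=B\,\Gamma\Gamma_*(\omega+\omega_*)\,d\sigma dv_*dvdx
\]
is invariant under the collision symmetries, and $\omega+\omega_*\le2\omega\omega_*$. By the Cauchy-Schwarz inequality and Lemma \ref{Lker}(ii),
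\begin{align*}
I_5&\le2\int|r|\big(|r|+|r_*|+|r'|+|r'_*|\big)\,d\nu\le8\int r^2d\nu\\
&\le16\into\omega r^2\Gamma L(\omega\Gamma)\le\frac\alpha2\into\omega|v|^2r^2\Gamma+C\mathcal R .
\end{align*}

The three dissipation terms in \eqref{B} absorb everything except $Cm\mathcal R$. Therefore $\mathcal R(t)\le\mathcal R(0)+C\int_0^tm\mathcal R$ for almost every $t$. Gr\"onwall's inequality proves Theorem \ref{thm2}. \qed

\section{Global strong solutions and large-time behavior}\label{s6}

We prove Theorem \ref{thm3} by estimating the solutions of \eqref{reg} uniformly in $n$. Take
\[
f_{0,n}=f_0+n^{-1}\ell^{-3}e^{-|v-W_0|^2/\ell^2}.
\]
These data are admissible in Section \ref{s3}, and $(f_{0,n},J_nu_0)$ satisfies \eqref{cold} with $R+1$ in place of $R$. The corresponding limit velocities $u_{\infty,n}$ tend to $u_\infty$, and $|u_{\infty,n}-\bar u|\le C\e$. Until Section \ref{s63}, constants depend only on $R,\mu,\gamma,C_A$.

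The system \eqref{reg} is Galilean invariant. We work in the frame moving with velocity $u_{\infty,n}$ and drop the subscript $n$ from the unknowns. Then
\begin{equation}\label{frame}
\intt u+\into vf=0,\qquad\|u(0)\|_{W^{1,\infty}}+\|W_0\|_{W^{1,\infty}}\le C\e,\qquad E(f(0),u(0))\le C\e^2 .
\end{equation}
Set $R_1=\pi^{3/2}e^{5/2}(R+1)$. The number $\lambda\in(0,\frac14]$ will be fixed in Section \ref{s62} in terms of $R_1$ and $\mu$ alone. Let $\delta=\lambda/20$, and let $T_*$ be the supremum of the times up to which
\begin{equation}\label{boot}
\|u(t)\|_{W^{1,\infty}}=\|u(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\le\delta e^{-\lambda t}.
\end{equation}
Matrices are measured in the operator norm. For small $\e$ we have $T_*>0$ by continuity. On $[0,T_*)$, the field $U=J_nu$ also satisfies \eqref{boot}.

\subsection{A Maxwellian barrier}
\noindent$\bullet$ {\bf The center of the barrier.} Let $W(x,t)$ be the $C^1$ solution of
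\[
\pa_tW+W\cdot\nabla W=U-W,\qquad W|_{t=0}=W_0 .
\]
It exists as long as $y(t):=\|\nabla W(t)\|_{L^\infty}$ stays bounded. Along the flow of $W$,
\[
\frac d{dt}\nabla W=\nabla U-\nabla W-(\nabla W)^2 .
\]
For small $\e$ we have $\|W_0\|_{W^{1,\infty}}\le\delta$. While $y\le\frac12$, it follows that
\[
y(t)\le\delta e^{-t/2}+\delta\int_0^te^{-(t-s)/2}e^{-\lambda s}\,ds\le5\delta e^{-\lambda t}<\tfrac12 .
\]
The bound for $W$ itself is obtained in the same way. Thus $W$ exists on $[0,T_*)$, and
\begin{equation}\label{W}
\|W(t)\|_{L^\infty},\ y(t)\le5\delta e^{-\lambda t},\qquad2\int_0^{T_*}y\,dt\le\frac12 .
\end{equation}

\noindent$\bullet$ {\bf The supersolution.} Put $c=v-W$, $\ell_t=\ell e^{-t}$ and $\xi=|c|^2/\ell_t^2$. The equation for $W$ gives
\[
D_Uc=-c-(c\cdot\nabla)W,\qquad\mbox{and hence}\qquad D_U\xi\le2y\,\xi .
\]
For functions $q(t),r(t)\in[0,1]$, consider
\[
\mm=(R+1)\,\ell_t^{-3}\exp\big(q-e^{-r}\xi\big).
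\]
It satisfies $\rho_\mm\le R_1$ and
\[
D_U\mm\ge\big\{3+\dot q+(\dot r-2y)e^{-r}\xi\big\}\mm .
\]
As $\mm$ is a Maxwellian in $v$, we have $\mm'\mm'_*=\mm\mm_*$. Using $|v-v_*|^\gamma\le2(|c|^\gamma+|c_*|^\gamma)$, we find
\[
Q^+_{B_n}(\mm,\mm)\le C_A\,\mm\intr|v-v_*|^\gamma\mm_*\,dv_*\le C_1\ell_t^\gamma(1+e^{-r}\xi)\,\mm ,
\]
with $C_1$ depending only on $R,\gamma,C_A$. We choose
\[
q(t)=C_1\int_0^t\ell_s^\gamma\,ds,\qquad r(t)=q(t)+2\int_0^ty\,ds .
\]
If $C_1\e^\gamma/\gamma\le\frac12$, then indeed $q,r\in[0,1]$ by \eqref{W}. We obtain
\[
D_U\mm\ge3\mm+Q^+_{B_n}(\mm,\mm),\qquad\mm|_{t=0}\ge f|_{t=0}.
\]

\noindent$\bullet$ {\bf Comparison.} We have $D_Uf\le3f+Q^+_{B_n}(f,f)$. Hence $d=(f-\mm)_+$ satisfies
\[
D_Ud\le3d+Q^+_{B_n}(d,f)+Q^+_{B_n}(\mm,d).
\]
Integration gives $\frac d{dt}\into d\le4\pi n(\|\rho_f\|_{L^\infty}+R_1)\into d$. For fixed $n$, the density $\rho_f$ is bounded on bounded time intervals. Therefore $d=0$, that is, $f\le\mm$. In particular, on $[0,T_*)$,
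\begin{equation}\label{bar}
\rho_f\le R_1,\qquad\intr|v|f\,dv+|F|\le Ce^{-\lambda t},\qquad\intr\intr|v-v_*|^\gamma ff_*\,dv_*dv\le C\ell^\gamma e^{-\gamma t}.
\end{equation}

\subsection{Decay of the energy and closing of the bootstrap}\label{s62}
Let $u_c=\intt u$. By \eqref{frame},
\[
\into f|v-u_c|^2=\into f|v|^2+\Big(2+\into f\Big)|u_c|^2 .
\]
Using $\rho_f\le R_1$, $\|U-u_c\|_{L^2}\le\|u-u_c\|_{L^2}$ and Poincar\'e's inequality, we get
\begin{align*}
2E(f,u)&\le\into f|v-u_c|^2+\|u-u_c\|_{L^2}^2\le2\into f|v-U|^2+(2R_1+1)\|u-u_c\|_{L^2}^2\\
&\le C_2\Big(\into f|v-U|^2+\mu\|\nabla u\|_{L^2}^2\Big),
\end{align*}
where $C_2$ depends only on $R_1$ and $\mu$. We now fix $\lambda=\min\{\frac14,C_2^{-1}\}$. By \eqref{enn} and \eqref{frame}, $E(f,u)\le C\e^2e^{-2\lambda t}$. Since $\rho_f\le R_1$, this implies
\[
\|u\|_{L^2}+\|F\|_{L^2}\le C\e e^{-\lambda t}.
\]

Let $\mathbb P$ be the Leray projection onto $\mathcal H$, and write the fluid equation as
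\[
\pa_tu+u-\mu\Delta u=\mathbb PS,\qquad S=u+J_nF-U\cdot\nabla u .
\]
By the last estimate, \eqref{boot} and \eqref{bar}, we have $\|S\|_{L^2}\le C\e e^{-\lambda t}$ and $\|S\|_{L^\infty}\le Ce^{-\lambda t}$. Thus $\|S\|_{L^6}\le C\e^{1/3}e^{-\lambda t}$. The projection $\mathbb P$ is bounded on $L^6$, and $e^{\mu t\Delta}$ maps $L^6$ to $W^{1,\infty}$ with norm at most $C(1+t^{-3/4})$. Duhamel's formula gives
\[
\|u(t)\|_{W^{1,\infty}}\le C\e e^{-t}+C\e^{1/3}\int_0^t\big(1+(t-s)^{-3/4}\big)e^{-(t-s)}e^{-\lambda s}\,ds\le C\e^{1/3}e^{-\lambda t}.
\]
For small $\e$, the right side is at most $\frac\delta2e^{-\lambda t}$. By continuity, $T_*=\infty$.

\subsection{Propagation of derivatives}\label{s63}
We return to the original frame and fix $T$. The bounds above provide $K,\alpha>0$, independent of $n$, such that with $\Gamma=Ke^{-\alpha|v|^2}$,
\[
f\le\Gamma\ \mbox{ and }\ \|U\|_{W^{1,\infty}}\le K\ \mbox{ on }[0,T],\qquad|\nabla_{x,v}f_{0,n}|\le\Gamma .
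\]
Let $h=|\nabla_{x,v}f|$. By translation invariance, $Q_{B_n}$ obeys the Leibniz rule in $x$ and $v$. Also $|\nabla_x\theta_n|\le\rho_h$. Differentiating the kinetic equation, we obtain $D_Uh\le Ch+\mathcal L_nh$, where
\[
\mathcal L_nh=Q^+_{B_n}(h,f)+Q^+_{B_n}(f,h)+hL_{B_n}(f)+fL_{B_n}(h)+\rho_h\big\{Q^+_{B_n}(f,f)+fL_{B_n}(f)\big\}.
\]
The operator $\mathcal L_n$ is linear and order preserving. For fixed $n$, it is bounded on $L^1(\Omega)$ uniformly in $t\le T$. Since $f\le\Gamma$ and $\Gamma'\Gamma'_*=\Gamma\Gamma_*$, we have $\mathcal L_n\Gamma\le C\lv^\gamma\Gamma$ with $C$ independent of $n$. On the other hand,
\[
D_U\Gamma\ge(\alpha|v|^2-C)\Gamma .
\]
Because $\gamma<2$, there is $C_3$, independent of $n$, such that $\bar h=e^{C_3t}\Gamma$ satisfies $D_U\bar h\ge C\bar h+\mathcal L_n\bar h$. Gr\"onwall's inequality for $\into(h-\bar h)_+$ then gives
\begin{equation}\label{grad}
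|\nabla_{x,v}f_n|\le Ke^{C_3t}e^{-\alpha|v|^2}\quad\mbox{on }[0,T].
\end{equation}

\subsection{End of the proof}
By Section \ref{s4}, a subsequence of $(f_n,u_n)$ converges almost everywhere to a global renormalized solution $(f,u)$. The Gaussian bound on $f_n$ and the estimates \eqref{boot}, \eqref{bar}, \eqref{grad} pass to the limit. This gives (i) and (ii) of Theorem \ref{thm3}.

On each $[0,T]$ the function $f$ is bounded, so we may take $\beta(s)=s$ on its range. Thus the kinetic equation holds in the sense of distributions. The drag force and $u\cdot\nabla u$ are bounded, and $u_0\in H^1$. Regularity for the Stokes system gives $u\in L^2(0,T;H^2)\cap H^1(0,T;\mathcal H)$. Hence $(f,u)$ is a strong solution on $[0,T]$. By Theorem \ref{thm2}, it is the only renormalized solution with these data.

Finally, for Lipschitz $\varphi(x)$, the local conservation of mass and (i) give
\[
\Big|\frac d{dt}\intt\varphi(x-tu_\infty)\rho_f\Big|\le\|\nabla\varphi\|_{L^\infty}\into|v-u_\infty|f\le C\|\nabla\varphi\|_{L^\infty}e^{-\lambda t}.
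\]
So the bounded functions $\rho_f(\cdot+tu_\infty,t)$ converge weakly-$*$ to some $\rho_\infty\in L^\infty(\T^3)$, with rate $e^{-\lambda t}$ against Lipschitz functions. Take $\varphi=\phi(\cdot,u_\infty)$. By (i), replacing $\phi(x-tu_\infty,v)$ with $\phi(x-tu_\infty,u_\infty)$ costs at most $C\|\nabla\phi\|_{L^\infty}e^{-\lambda t}$. This proves (iii) and completes the proof of Theorem \ref{thm3}. \qed

\end{document}
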